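\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ex}{\exp_{\lceil q-2\rceil}}

\begin{document}

\begin{center}
{\bf\large A short proof of the Adams inequality with exact growth\\ condition for Riesz-like potentials on $\R^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of Qin's Adams inequality with exact growth condition for strictly Riesz-like potentials on $\R^n$, including both sharpness statements. We subtract a local average from the potential, test the difference on a level set, and compare the deficits in Young's inequality at two levels. No rearrangements and no earlier exponential inequalities are used.
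\end{abstract}

\section{Introduction and main results}

Let $0<\alpha<n$, and fix the conjugate exponents
\[
q=\frac n\alpha,\qquad p=\frac n{n-\alpha}.
\]
For the Riesz potential $I_\alpha f=|x|^{\alpha-n}*f$, the Adams inequality with exact growth condition says that
\begin{equation}\label{riesz}
\int_{\R^n}\frac{\ex\big[\,|B_1|^{-1}|I_\alpha f|^p\,\big]}{1+|I_\alpha f|^p}\,dx\le C\|I_\alpha f\|_q^q
\end{equation}
whenever $f$ has compact support and $\|f\|_q\le1$. Here $B_r$ is the ball of radius $r$ about the origin, and $\exp_j(z)=\sum_{k>j}z^k/k!$. The constant $|B_1|^{-1}$ is the one found by Adams \cite{A} on sets of finite measure.

Inequalities of this kind began with Ibrahim, Masmoudi and Nakanishi \cite{IMN}, who treated the gradient in the plane. Other dimensions and integer orders are due to Masmoudi and Sani \cite{MS1,MS2,MS3} and to Lu, Tang and Zhu \cite{LTZ}. These papers reduce the problem to radial functions and then establish an ``optimal descending growth condition''. Qin \cite{Q} proved \eqref{riesz} for all $\alpha$, and did so for the following subclass of the Riesz-like kernels of Fontana and Morpurgo \cite{FM1}.

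\begin{de}
A measurable kernel $K$ on $\R^n\setminus\{0\}$ is \emph{strictly Riesz-like} of order $\alpha$ if there are a measurable function $g$ on $S^{n-1}$, not a.e.\ zero, and constants $r_0,\delta_1,\delta_2,H_1,H_2>0$ such that, with $x^*=x/|x|$,
\begin{align}
&K(x)=g(x^*)|x|^{\alpha-n}+O(|x|^{\alpha-n+\delta_1}),&&0<|x|\le r_0,\tag{A1}\label{A1}\\
&|K(x)|\le H_1|x|^{\alpha-n},&&x\ne0,\tag{A2}\label{A2}\\
&|K(x)-K(y)|\le H_2|x-y|\max\{|x|^{\alpha-n-1},|y|^{\alpha-n-1}\},&&x,y\ne0,\tag{A3}\label{A3}\\
&|K(x)|\le|g(x^*)||x|^{\alpha-n}+O(|x|^{\alpha-n-\delta_2}),&&|x|>r_0.\tag{A4}\label{A4}
\end{align}
It is \emph{$n$-regular} if also $K\in C^n(\R^n\setminus\{0\})$ and $|\partial^\beta K(x)|\le C|x|^{\alpha-n-|\beta|}$ for $|\beta|\le n$.
\end{de}

We write
\[
Tf(x)=\int_{\R^n}K(x-y)f(y)\,dy,\qquad A_g=\frac1n\int_{S^{n-1}}|g(x^*)|^p\,dx^*.
\]
Both $K$ and $f$ may take values in $\R^m$, and their product is then the scalar product. Our purpose is to give a new proof of the main theorem of \cite{Q}.

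\begin{theorem}[Qin]\label{T1}
Let $K$ be strictly Riesz-like of order $\alpha\in(0,n)$. There is a constant $C=C(n,\alpha,K)$ such that every compactly supported $f$ with $\|f\|_q\le1$ satisfies
\begin{equation}\label{main}
\int_{\R^n}\frac{\ex\big[A_g^{-1}|Tf|^p\big]}{1+|Tf|^p}\,dx\le C\|Tf\|_q^q.
\end{equation}
If $K$ is $n$-regular, then \eqref{main} fails when $A_g^{-1}$ is increased, and it fails when the power $p$ in the denominator is decreased.
\end{theorem}

The proof in \cite{Q} combines an improved form of O'Neil's lemma \cite{ON}, an Adams inequality from \cite{FM2}, the discrete growth lemma of the radial theory, and a double stopping time argument on annuli. Morpurgo and Qin \cite{MQ} carried this scheme to metric measure spaces. None of these four ingredients is needed below, where the tools are the inequalities of H\"older, Young and Jensen.

The argument has two parts. To study the set $E_t=\{|Tf|^p>t\}$, we subtract from $Tf$ its average over balls of volume $t\|Tf\|_q^q$. This average is at most $t^{-1/q}$, so near the level $t$ it changes $|Tf|^p$ by a bounded amount. The difference is a potential whose kernel is $p$-integrable at infinity. Testing it on $E_t$ gives, when $A_g=1$,
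\begin{equation}\label{weak}
|E_t|\le C\,te^{-t}\,\|Tf\|_q^q,\qquad t\ge1.
\end{equation}
This is the weak form of \eqref{main}, and the volume of the ball accounts for the denominator. For the strong form we show that \eqref{weak} cannot be nearly attained at two large levels that are far apart. Near equality at the level $t$ forces $t|f|^q$ to be close to the $p$-th power of the test function, and test functions of distant levels are too different for this to happen twice.

Several ideas here have earlier sources. The comparison of two nearly extremal levels goes back to the one-dimensional lemmas of Moser \cite{Mo} and Adams \cite[Lemma 1]{A}. Li and Sun \cite[Section 2.2]{LS} make such a comparison in one dimension through the stability of H\"older's inequality; for the link between that stability and the deficit in Young's inequality, see Aldaz \cite{Al}. Averages of $Tf$, over annuli, are used in \cite[Lemma 6]{Q}, and the device is familiar from Cotlar's inequality for singular integrals. Lemma \ref{L2} below takes the place of O'Neil's lemma. The functions that prove sharpness are a special case of those in \cite[Section 6]{FM1}, and we verify their properties directly.

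Section 2 contains two lemmas on the kernel. In Section 3 we state the comparison of levels and deduce \eqref{main} from it. The comparison is proved in Section 4, and sharpness in Section 5.

\section{Estimates for the kernel and its averages}

From now on $C$, $c$ and $C_j$ denote positive constants depending only on $n,\alpha,K$. Replacing $K$ by $A_g^{-1/p}K$ changes the denominator and the right side of \eqref{main} only by bounded factors. We may therefore assume throughout that
\[
A_g=1.
\]

We begin with three elementary estimates. If $E$ has finite measure, splitting it along the ball $B_r$ with $|B_r|=|E|$ gives
\begin{equation}\label{k1}
\int_E|x|^{\alpha-n}\,dx\le C|E|^{1/q}.
\end{equation}
Condition \eqref{A3} gives
\begin{equation}\label{k2}
|K(x-z)-K(x)|\le C|z||x|^{\alpha-n-1},\qquad |x|\ge2|z|,\ x\neq0.
\end{equation}
Finally, $|g|\le H_1$ by \eqref{A1} and \eqref{A2}. So \eqref{A1}, \eqref{A4} and the mean value theorem give
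$|K(x)|^p\le\big(|g(x^*)|^p+C\min\{|x|^{\delta_1},|x|^{-\delta_2}\}\big)|x|^{-n}$. In polar coordinates this yields
\begin{equation}\label{k3}
\int_{r<|x|<R}|K|^p\,dx\le\log\frac{|B_R|}{|B_r|}+C,\qquad 0<r<R<\infty.
\end{equation}

For $R>0$ define
\[
k_R(x)=\bigg|K(x)-\frac1{|B_R|}\int_{B_R}K(x-z)\,dz\bigg|.
\]

\begin{lemma}\label{L1}
For all $x\neq 0$ and $0<r\le R$,
\[
k_R(x)\le C|x|^{\alpha-n},\qquad \int_{|x|>r}k_R^p\,dx\le\log\frac{|B_R|}{|B_r|}+C.
\]
\end{lemma}

\begin{proof}
For $|x|\ge2R$, \eqref{k2} gives $k_R(x)\le CR|x|^{\alpha-n-1}$. The first bound follows in this region, and the region contributes at most $C$ to the integral.

For $|x|<2R$, \eqref{A2} and \eqref{k1} bound the average of $K$ by $CR^{\alpha-n}\le C|x|^{\alpha-n}$, so the first bound holds here too. Since $(n-\alpha)(p-1)=\alpha$, the mean value theorem gives
\[
k_R(x)^p\le|K(x)|^p+CR^{\alpha-n}|x|^{-\alpha}.
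\]
The last term has integral at most $C$ over $B_{2R}$. Now apply \eqref{k3} on $r<|x|<2R$.
\end{proof}

\begin{lemma}\label{L2}
Let $0<|E|\le|B_R|$ and $\displaystyle\phi(y)=\frac1{|E|}\int_Ek_R(x-y)\,dx$. Then
\begin{align}
\phi^p&\le\frac{C_0}{|E|}\qquad\text{on }\R^n,\label{p1}\\
\int_{\{\phi^p\le1/v\}}\phi^p\,dy&\le\log\frac{|B_R|}v+C\qquad\text{for }0<v\le|B_R|,\label{p2}\\
\int_{\R^n}\phi^p\,dy&\le\log\frac{|B_R|}{|E|}+C.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{L1} and \eqref{k1} we have $\phi\le C|E|^{-1/p}$. This is \eqref{p1}, and we take $C_0\ge1$.

For \eqref{p2}, let $\Psi(z)=z^p$ on $[0,v^{-1/p}]$, and continue $\Psi$ to the right along its tangent line. Then $\Psi$ is convex and $0\le\Psi(z)\le\min\{z^p,\ pv^{-1/q}z\}$. Jensen's inequality gives $\Psi(\phi(y))\le|E|^{-1}\int_E\Psi(k_R(x-y))\,dx$. Integrate in $y$, and choose $r$ with $|B_r|=v$:
\[
\int_{\{\phi^p\le1/v\}}\phi^p\le\int_{\R^n}\Psi(\phi)\le\int_{\R^n}\Psi(k_R)\le\int_{|x|>r}k_R^p+pv^{-1/q}\int_{B_r}k_R.
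\]
Lemma \ref{L1} and \eqref{k1} now give \eqref{p2}. The choice $v=|E|/C_0$ gives \eqref{p3}.
\end{proof}

\section{Proof of the inequality in Theorem \ref{T1}}

Fix a compactly supported $f$ with $\|f\|_q\le1$. Since $f\in L^1$ and $K\in L^1+L^\infty$, the integral defining $u=Tf$ converges absolutely a.e. Put
\[
N=\|u\|_q^q,\qquad E_t=\{x:|u(x)|^p>t\},\quad t\ge1.
\]
We may assume $0<N<\infty$. Note that $|E_t|\le N$. The function $D$ in the next statement measures how far \eqref{weak} is from equality.

\begin{prop}\label{P}
There are constants $C_1,C_2$ such that the function
\[
D(t)=\log\frac{tN}{|E_t|}-t+C_1,\qquad t\ge1,
\]
taken to be $+\infty$ when $|E_t|=0$, satisfies $D\ge1$ and
\begin{equation}\label{two}
t-s\le C_2\,\frac ts\,\big(D(s)+D(t)\big),\qquad 1\le s<t.
\end{equation}
\end{prop}

We postpone the proof to Section 4 and first deduce \eqref{main}.

Let $\lambda\ge1$, and suppose that $4C_2\lambda\le s<t$ and $D(s),D(t)\le\lambda$. By \eqref{two},
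\[
t-s\le2C_2\lambda\,\frac ts\le\frac t2.
\]
Hence $t/s\le2$, and the first of these inequalities gives $t-s\le4C_2\lambda$. So the part of $\{D\le\lambda\}$ in $[4C_2\lambda,\infty)$ has diameter at most $4C_2\lambda$, and the whole set has measure at most $8C_2\lambda$. Therefore
\begin{equation}\label{int}
\int_1^\infty e^{-D(t)}\,dt=\int_1^\infty\big|\{t\geq1:D(t)\le\lambda\}\big|\,e^{-\lambda}\,d\lambda\le C.
\end{equation}

Next, for every $z\ge0$,
\[
\frac{\ex(z)}{1+z}\le e\,z^{q-1}+\int_{\{t:\,1<t<z\}}\frac{e^t}t\,dt.
\]
For $z\le1$ this holds because the series starts with the power $\lceil q-1\rceil$. For $z>1$ it holds because the left side is at most $e^z/z$, and $(e^t/t)'\le e^t/t$. Take $z=|u(x)|^p$ and integrate in $x$. Since $p(q-1)=q$, we obtain
\[
\int_{\R^n}\frac{\ex\big[|u|^p\big]}{1+|u|^p}\,dx\le eN+\int_1^\infty\frac{e^t}t\,|E_t|\,dt
=N\bigg(e+e^{C_1}\int_1^\infty e^{-D(t)}\,dt\bigg).
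\]
Together with \eqref{int} this proves \eqref{main}.\qed

\section{Proof of Proposition \ref{P}}

It suffices to consider levels $t\ge1$ with $|E_t|>0$.

\medskip\noindent{\bf Step 1: testing on a level set.}
Choose $R=R(t)$ so that $|B_R|=tN$. By H\"older's inequality,
\[
\bigg|\frac1{|B_R|}\int_{B_R}u(x-z)\,dz\bigg|\le\bigg(\frac N{|B_R|}\bigg)^{1/q}=t^{-1/q}.
\]
By Fubini's theorem, this average is the convolution of $f$ with the corresponding average of $K$. Hence
\[
|u|\le k_R*|f|+t^{-1/q}\qquad\text{a.e.}
\]
Let $\phi_t$ be the function of Lemma \ref{L2} for $E=E_t$ and this $R$; the lemma applies since $|E_t|\le N\le|B_R|$. Average the last inequality over $E_t$, where $|u|>t^{1/p}$, and multiply by $t^{1/q}$. The result is
\begin{equation}\label{test}
t-1\le\int_{\R^n}t^{1/q}|f|\,\phi_t\,dy.
\end{equation}

\medskip\noindent{\bf Step 2: the deficit.}
Young's inequality $pab\le a^p+(p-1)b^q$, with $a=\phi_t$ and $b=t^{1/q}|f|$, shows that
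\[
d_t:=\phi_t^p+(p-1)\,t|f|^q-p\,t^{1/q}|f|\,\phi_t\ge0.
\]
Integrate this definition and use $\|f\|_q\le1$, \eqref{test} and \eqref{p3}:
\begin{equation}\label{chain}
t-p+\int_{\R^n}d_t\le\int_{\R^n}\phi_t^p\le\log\frac{tN}{|E_t|}+C.
\end{equation}
We can thus fix $C_1$ so that
\begin{equation}\label{def}
D(t)\ge1+\int_{\R^n}d_t\ge1.
\end{equation}
Young's inequality also has the forms $pab\le\frac12a^p+Cb^q$ and $pab\le Ca^p+\frac{p-1}2b^q$. Inserting each of them in the definition of $d_t$ gives the pointwise bounds
\begin{equation}\label{both}
\phi_t^p\le C\big(t|f|^q+d_t\big),\qquad t|f|^q\le C\big(\phi_t^p+d_t\big).
\end{equation}

\medskip\noindent{\bf Step 3: two levels.}
Let $1\le s<t$. Use the first bound in \eqref{both} at the level $t$, the second at the level $s$, and then \eqref{p1} for $\phi_s$. This gives, for some $C_3\ge1$,
\[
\phi_t^p\le C_3\,\frac ts\bigg(\frac1{|E_s|}+d_s+d_t\bigg).
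\]
Define $v$ by $\dfrac1v=\dfrac{2C_3t}{s|E_s|}$, so that $v\le N\le|B_{R(t)}|$. Where $\phi_t^p>1/v$, the first term on the right is at most $\frac12\phi_t^p$ and can be absorbed. By \eqref{def},
\[
\int_{\{\phi_t^p>1/v\}}\phi_t^p\le2C_3\,\frac ts\int_{\R^n}(d_s+d_t)\le2C_3\,\frac ts\,\big(D(s)+D(t)\big).
\]
On the complementary set, \eqref{p2} gives
\[
\int_{\{\phi_t^p\le1/v\}}\phi_t^p\le\log\frac{sN}{|E_s|}+2\log\frac ts+C\le s+D(s)+C\,\frac ts.
\]
By \eqref{chain}, these two integrals add up to at least $t-p$. Since $D\ge1$ and $t/s>1$, inequality \eqref{two} follows.\qed

\begin{rk}
Only the properties \eqref{A2}, \eqref{k2} and \eqref{k3} of $K$ were used in proving \eqref{main}.
\end{rk}

\begin{rk}
Let $1\le\rho<\infty$. Take $N=\|u\|_\rho^\rho$, and replace $tN$ by $t^{\rho/q}N$ in the definitions of $R$ and $D$. The average in Step 1 is still at most $t^{-1/q}$, and in Step 3 the term $2\log(t/s)$ becomes $(1+\rho/q)\log(t/s)$. So Proposition \ref{P} and \eqref{int} remain true. Since $e^zz^{-\rho/q}\le e+\int_1^ze^tt^{-\rho/q}dt$ for $z\geq1$, we get
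\[
\int_{\{|Tf|\ge1\}}\frac{\exp\big[A_g^{-1}|Tf|^p\big]}{|Tf|^{\rho p/q}}\,dx\le C_\rho\|Tf\|_\rho^\rho.
\]
This recovers, for these kernels, the inequality with variable powers in \cite[Theorem 1]{MQ}.
\end{rk}

\section{Proof of the sharpness statements in Theorem \ref{T1}}

Suppose that $K$ is $n$-regular, still with $A_g=1$. For small $\e>0$ put $L=\log\e^{-n}$ and
\[
h(y)=|K(-y)|^{p-2}K(-y)\,\chi_{\{\e<|y|<1\}}(y),
\]
with $h(y)=0$ where $K(-y)=0$. Then $|h(y)|\le C|y|^{-\alpha}$. By \eqref{A1} and \eqref{A2},
\begin{equation}\label{s1}
\|h\|_q^q=\int_{\R^n}K(-y)h(y)\,dy=\int_{\e<|y|<1}|K|^p\,dy=L+O(1).
\end{equation}
Let $P$ be the orthogonal projection of $h$ in $L^2(B_1)$ onto the polynomials of degree at most $n-1$, taken componentwise. Expansion in an orthonormal basis shows that $|P|\le C\|h\|_1\le C$ on $B_1$. The function
\[
\psi=h-P\chi_{B_1}
\]
has vanishing moments up to order $n-1$ and satisfies $|\psi(y)|\le C|y|^{-\alpha}\chi_{B_1}(y)$. We claim that
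\begin{equation}\label{s2}
\|\psi\|_q^q\le L+C_4,\qquad T\psi\ge L-C\ \text{ on }B_{\e/2},\qquad\|T\psi\|_q\le C.
\end{equation}

The first bound follows from \eqref{s1}, because on $B_1$ the mean value theorem gives $|\psi|^q\le|h|^q+C|y|^{\alpha-n}$. For the second, let $|x|<\e/2$. By \eqref{s1}, \eqref{k2} and \eqref{k1},
\[
T\psi(x)\ge L-C-C\e\int_{|y|>\e}|y|^{-n-1}\,dy-C\int_{B_1}|x-y|^{\alpha-n}\,dy\ge L-C.
\]
For the third, first let $|x|\ge2$. The Taylor polynomial of $y\mapsto K(x-y)$ at $0$ of degree $n-1$ integrates to zero against $\psi$, so $n$-regularity gives $|T\psi(x)|\le C|x|^{\alpha-2n}$. If $0<|x|<2$, then
\[
|T\psi(x)|\le C\int_{B_1}|x-y|^{\alpha-n}|y|^{-\alpha}\,dy\le C\log\frac4{|x|}.
\]
Indeed, the region $|y|\le2|x|$ contributes at most a constant by homogeneity, and elsewhere the integrand is at most $C|y|^{-n}$. Both majorants are in $L^q$ on their regions, which proves \eqref{s2}.

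Now set $f_\e=(L+C_4)^{-1/q}\psi$. For small $\e$, \eqref{s2} gives $\|f_\e\|_q\le1$, $\|Tf_\e\|_q^q\le C/L$, and
\[
|Tf_\e|^p\ge\frac{(L-C)^p}{(L+C_4)^{p-1}}\ge L-C_5\qquad\text{on }B_{\e/2}.
\]
Fix $\gamma\ge1$ and $0\le\sigma\le1$. For large $z$ we have $\ex(\gamma z)/(1+z^\sigma)\ge\frac14e^{\gamma z}z^{-\sigma}$, and the right side is increasing in $z$. Since $|B_{\e/2}|=ce^{-L}$, integration over this ball gives
\[
\frac1{\|Tf_\e\|_q^q}\int_{\R^n}\frac{\ex\big[\gamma|Tf_\e|^p\big]}{1+|Tf_\e|^{\sigma p}}\,dx\ge c\,e^{(\gamma-1)L}L^{1-\sigma}.
\]
As $\e\to0$, the right side tends to infinity if $\gamma>1$ or $\sigma<1$. For $\sigma<0$ the denominator is at most $2$ on $B_{\e/2}$, so the estimate for $\sigma=0$ applies. This proves both sharpness statements and completes the proof of Theorem \ref{T1}.\qed

\end{document}
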